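# Pole-Free Sectors for the Tritronquée Solutions of the (2,5) String Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that at $t=0$ all fourteen tritronquée solutions of the $(2,5)$ string equation $P_I^2$ are pole-free in the whole of the closed sectors in which they are regular at infinity. This is the $P_I^2$ analogue of Dubrovin's conjecture for Painlevé I. The proof moves the Riemann-Hilbert problem to the uniformizing plane of a rational spectral curve. There we show that lensing inequalities along three rays imply solvability for parameters of every size, not only for large ones. The same criterion gives pole-free sectors for the real solution of every even member of the Painlevé I hierarchy, and a short new proof of Dubrovin's original conjecture.

## 1. Introduction.

The subject of this work is the location of poles for special solutions of the *$(2,5)$ string equation*, also called $P_I^2$:
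$$y''''+10(y')^2+20yy''+40(y^3-6ty+6x)=0,\qquad {}'=\partial/\partial x. \tag{1.1}$$
This is the second member of the Painlevé I hierarchy. One of its solutions describes the onset of dispersive shocks [Du, CG]. That solution and its higher analogues also govern singular edges in random matrix theory; see [DDL] and its references.

For Painlevé I, Boutroux's *tritronquée* solutions have no large poles in a sector of opening $8\pi/5$. Dubrovin, Grava and Klein [DGK] conjectured that this sector contains no poles at all. Costin, Huang and Tanveer [CHT] proved this by constructing explicit approximate solutions with rigorous error bounds. Novokshenov [No] extended the conjecture to other truncated Painlevé transcendents, and the Hastings–McLeod case was settled in [HXZ] by the method of [CHT].

Grava, Kapaev and Klein [GKK] found the fourteen tritronquée solutions of (1.1) and the sectors in which they behave like $-(6x)^{1/3}$ at infinity. Their numerical study indicates that for $t=0$ these sectors are entirely free of poles. Absence of poles has been proved for large $|x|$ [GKK, DZ], and on the real line for the real solutions of the even members of the hierarchy [CV, Cl]. To our knowledge, no full sector has been shown to be pole-free for any member beyond the first.

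The solutions in question are defined by the following Riemann-Hilbert problem (RHP). Fix $k\ge1$ and $\kappa>0$, put $n=2k+3$, and let $\ell$ be an integer with $n/4<\ell<n/2$. For complex $x,t_1,\dots,t_{k-1}$, set
$$\theta(\zeta)=\kappa\zeta^{n/2}+\sum_{j=1}^{k-1}t_j\zeta^{j+1/2}+x\zeta^{1/2}.$$
Let $\Sigma_\pm$ be the rays $\arg\zeta=\pm2\pi(n-2\ell)/n$, oriented towards the origin. Orient $\mathbb R$ from left to right.

**Riemann-Hilbert Problem 1.1.** Find a $2\times2$ matrix $\Psi$, analytic off $\mathbb R\cup\Sigma_+\cup\Sigma_-$ and bounded near $0$, such that $\Psi_+=\Psi_-J$ with
$$J=\begin{pmatrix}1&1\\0&1\end{pmatrix}\text{ on }\mathbb R_+,\qquad J=\begin{pmatrix}1&0\\1&1\end{pmatrix}\text{ on }\Sigma_\pm,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\text{ on }\mathbb R_-,$$
and such that, as $\zeta\to\infty$,
$$\Psi(\zeta)=\Big[\mathbb I+\frac{\Psi_1}{\zeta}+O(\zeta^{-2})\Big]\zeta^{-\sigma_3/4}\frac1{\sqrt2}\begin{pmatrix}1&1\\-1&1\end{pmatrix}e^{-i\pi\sigma_3/4}e^{-\theta(\zeta)\sigma_3}. \tag{1.2}$$

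The function $y_{k,\ell}:=2(\Psi_1)_{11}-(\Psi_1)_{12}^2$ is a meromorphic solution of the $k$-th member of the hierarchy. Changing $\kappa$ rescales the variables by positive factors. The relevant cases are:

- $y_{1,2}$ is a tritronquée solution of Painlevé I.
- For even $k$, $y_{k,(k+2)/2}$ is the real solution of [CV, Cl].
- For $k=2$, $\kappa=1/105$ and $t_1=-t/3$, the functions $U:=y_{2,2}$ and $V:=y_{2,3}$ solve (1.1). The fourteen tritronquée solutions are their images under the symmetry $y\mapsto\omega^2y(\omega x,\omega^3t)$, $\omega^7=1$.

We use the following standard form of the Fredholm alternative [Zh, FIKN, CV].

**Proposition 1.1.** *If $y_{k,\ell}$ is not analytic at a given point $(x,t_1,\dots,t_{k-1})$, then at that point RHP 1.1 has a nonzero solution with the bracket in (1.2) replaced by $O(\zeta^{-1})$.*

### 1.1. Statement of results.

Put $\delta:=\arctan(1/\sqrt5)$. Our main result is the following.

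**Theorem 1.1.** *Let $t=0$. The solution $U$ has no poles in the closed sectors*
$$|\arg x|\le\frac{3\pi}7+\frac{3\delta}7\qquad\text{and}\qquad|\arg(-x)|\le\frac{3\delta}7.$$
*The solution $V$ has no poles in the closed sector*
$$|\arg(-x)|\le\frac{6\pi}7-\frac{3\delta}7 .$$

These are the sectors of regular behavior at infinity found in [GKK]. By symmetry, the theorem covers all fourteen solutions.

The proof uses lensing inequalities, as does Hayford's analysis of the $(3,4)$ string equation [Ha]. There the $g$-function is written as a polynomial in the uniformizing coordinate of a genus zero curve, and the lensing inequalities are checked in the uniformizing plane. Steepest descent then shows that the solution exists for sufficiently large parameters. We move the entire RHP to the uniformizing plane, and find that on straight rays the same inequalities suffice with no large parameter.

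For $z\in\mathbb C$, let $\varphi_z(u)$ be the odd polynomial determined by
$$2\theta(z+u^2)=\varphi_z(u)+O(u^{-1}),\qquad u\to\infty,\qquad (z+u^2)^{1/2}\sim u.$$

**Theorem 1.2.** *Suppose there exist $z\in\mathbb C$ and three rays $\arg u=\alpha_a$, $a=-1,0,1$, no two of them opposite, such that*
$$|n\alpha_a-2\pi\ell a|\le\frac\pi2\qquad\text{and}\qquad\operatorname{Re}\varphi_z(re^{i\alpha_a})\ge0\quad\text{for all }r>0. \tag{1.3}$$
*Then $y_{k,\ell}$ is analytic at $(x,t_1,\dots,t_{k-1})$.*

For $k=1$ this recovers the theorem of [CHT] without any numerical estimate.

**Corollary 1.1.** *The solution $y_{1,2}$ has no poles in $|\arg(-x)|\le4\pi/5$.*

To state our last result, define
$$H(Y):=\sum_{j=0}^{k+1}h_jY^j,\qquad h_j:=\binom{n/2}{k+1-j},\qquad Q:=H-h_0,\qquad p(v):=v\,Q(v^2).$$
Let $\varepsilon_k$ be the smallest angle between the imaginary axis and a nonzero critical point of $p$.

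**Theorem 1.3.** *Let $k$ be even and let all $t_j=0$. Then $0<\varepsilon_k<\pi/(n-1)$, and the real solution $y_{k,(k+2)/2}$ has no poles in the closed sectors*
$$|\arg(-x)|\le\frac{n-1}n\,\varepsilon_k\qquad\text{and}\qquad|\arg x|\le\frac{n-1}n\min\Big\{\frac\pi2+\varepsilon_k,\frac{3\pi}{2k}\Big\}.$$

For $k=2$ we have
$$p(v)=v^7+\tfrac72v^5+\tfrac{35}8v^3,\qquad p'(v)=7v^2\Big[\big(v^2+\tfrac54\big)^2+\tfrac5{16}\Big]. \tag{1.4}$$
Hence $\varepsilon_2=\delta/2$, and Theorem 1.3 contains the statement about $U$. The solution $V$ needs a curved contour, and is treated in Section 4.

Two other ideas we use have precedents. Bertola [Be] excluded poles of Ablowitz–Segur solutions of Painlevé II by bounding the norm of an integral operator. Tracy and Widom [TW] studied kernels $1/(u+u')$ on rays by Wiener–Hopf methods.

### 1.2. Notations.

- A *star* is a union of three outward oriented rays from $0$. Its *gaps* $\gamma_1,\gamma_2,\gamma_3$ are the angles between consecutive rays, and $\gamma_{\max}$ is the largest of them.
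- $\Gamma^0$ is the star with directions $\alpha^0_a=2\pi\ell a/n$, $a=-1,0,1$. Its gaps are at most $\pi-\pi/n$. We put $\alpha^0_{a+3}=\alpha^0_a+2\pi$ and $\Omega_a=\{\alpha_a^0\le\arg u\le\alpha^0_{a+1}\}$.
- $\varrho(T)$ is the spectral radius of an operator $T$.

## 2. Preliminary Transformations.

In this section we turn a pole into a nonzero solution of a scalar integral equation in the $u$-plane.

**Lemma 2.1.** *Suppose $y_{k,\ell}$ is not analytic at the given parameters. Then there are entire functions $A_a$, $a\in\mathbb Z/3\mathbb Z$, not all zero, with $A_{-1}+A_0+A_1=0$, such that for every $z$*
$$|A_a(z+u^2)|\le C_z|u|^{-3/2}\big|e^{\varphi_z(u)/2}\big|,\qquad u\in\Omega_a,\quad|u|\ge1. \tag{2.1}$$

*Proof.* Take a nonzero row of the matrix from Proposition 1.1. In the four sectors cut out by the contour, listed counterclockwise from $\mathbb R_+$, write this row as
$$(\mathfrak a,\mathfrak a+\mathfrak b),\qquad(-\mathfrak b,\mathfrak a+\mathfrak b),\qquad(\mathfrak a+\mathfrak b,\mathfrak b),\qquad(\mathfrak a,\mathfrak b).$$
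The jump conditions say exactly that $\mathfrak a$ and $\mathfrak b$ are continuous across the rays. They are bounded near $0$, hence entire. Put $A_0=\mathfrak a+\mathfrak b$, $A_1=-\mathfrak a$ and $A_{-1}=-\mathfrak b$.

Write $\theta(\zeta)=\vartheta(\hat u)$ with $\hat u=\zeta^{1/2}$, so that $\vartheta$ is an odd polynomial. The two entries of the row are $O(|\hat u|^{-3/2}|e^{\vartheta(-\hat u)}|)$ and $O(|\hat u|^{-3/2}|e^{\vartheta(\hat u)}|)$. Reading this off sector by sector gives
$$|A_a(\hat u^2)|\le C|\hat u|^{-3/2}|e^{\vartheta(\hat u)}|\qquad\text{on }\Omega_a.$$
In a small angle around each ray of $\Gamma^0$ we have $\operatorname{Re}\vartheta\ge0$ for large $|\hat u|$. The relation $\sum A_a=0$ therefore extends the bound to a slightly wider sector. Substituting $\hat u=u(1+z/u^2)^{1/2}$ gives (2.1). ∎

For a contour $\Gamma$, define
$$\mathcal C_\Gamma G(u):=\frac1{2\pi}\int_\Gamma\frac{G(u')\,du'}{u+u'},$$
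and consider the equation
$$h+\lambda\,\mathcal C_\Gamma\big(e^{-\varphi_z}h\big)=0\qquad\text{on }\Gamma. \tag{2.2}$$

**Proposition 2.1.** *Suppose $y_{k,\ell}$ is not analytic at the given parameters. Then for every $z$, equation (2.2) with $\lambda=1$ and $\Gamma=\Gamma^0$ has a nonzero solution in $L^2(\Gamma^0)$.*

*Proof.* On $\Omega_a$ put
$$f(u):=(-1)^au^{1/2}A_a(z+u^2)e^{-\varphi_z(u)/2}.$$
This is single-valued, because $a\mapsto a+3$ changes the sign of both $(-1)^a$ and $u^{1/2}$.

If $\arg u=\alpha_a^0$, then $e^{i\pi}u$ lies in the interior of $\Omega_{a+1}$. Hence on this ray
$$f_+(u)-f_-(u)=(-1)^{a+1}u^{1/2}A_{a+1}(z+u^2)e^{-\varphi_z(u)/2}=-ie^{-\varphi_z(u)}f(-u).$$
The function $f$ is bounded near $0$, and is $O(u^{-1})$ at infinity by (2.1). It is therefore the Cauchy transform of its jump. Evaluating this transform at $-u$ gives (2.2) for $h(u)=f(-u)$. If $h$ vanished on $\Gamma^0$, all the $A_a$ would vanish. ∎

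We often pass to the variables
$$\tau=\log u=s+i\alpha,\qquad F(\tau)=u^{1/2}h(u).$$
On each ray this identifies $L^2(|du|)$ with $L^2(ds)$. It turns $\mathcal C_\Gamma$ into integration against
$$\mathfrak k(\tau-\tau')\,d\tau',\qquad\mathfrak k(\tau):=\frac1{4\pi\cosh(\tau/2)}.$$

**Lemma 2.2.** *Let $h\in L^2(\Gamma^0)$ be a nonzero solution of (2.2). Let $\mathcal V_a$ be closed sectors containing the rays $\Gamma^0_a$, with $\mathcal V_a\cap(-\mathcal V_b)=\{0\}$ for all $a,b$. Let $\Gamma_a\subset\mathcal V_a$ be piecewise smooth curves from $0$ to $\infty$ along which $|u|$ increases. Assume that $e^{-\varphi_z}$ is bounded on the arcs $|u|=\mathrm{const}$ in $\mathcal V_a$ joining $\Gamma_a^0$ to $\Gamma_a$.*

*Then $h$ extends analytically to each $\mathcal V_a\setminus\{0\}$. The function $F$ is bounded there and square integrable on each ray. Moreover, $h$ is a nonzero solution of (2.2) on $\bigcup_a\Gamma_a$.*

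*Proof.* Equation (2.2) extends $h$ analytically to the complement of $-\Gamma^0$. For $u\in\mathcal V_a$ and $u'\in\Gamma^0$ we have $|\mathfrak k(\tau-\tau')|\le Ce^{-|s-s'|/2}$. So $|F|$ is dominated by the convolution of an $L^2$ function with $Ce^{-|s|/2}$. This convolution is bounded, is square integrable, and tends to $0$ as $s\to\pm\infty$.

For $u\in\mathcal V_b$, the integrand in (2.2) is analytic in $u'\in\mathcal V_a\setminus\{0\}$. The arcs $|u'|=R$ contribute $o(1)$ as $R\to0$ and as $R\to\infty$. Cauchy's theorem then replaces $\Gamma^0_a$ by $\Gamma_a$. The new solution is nonzero by the identity theorem. ∎

## 3. Existence of the solution for parameters of any size.

In this section we prove Theorems 1.2 and 1.3, and Corollary 1.1.

### 3.1. The Cauchy operator of a star.

**Proposition 3.1.** *Let $\Gamma$ be a star with $\gamma_{\max}<\pi$, and let $G\in L^2(\Gamma)$.*

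1. *If $G\neq0$, then $\|\mathcal C_\Gamma G\|<\|G\|$.*
2. *If $\gamma_{\max}\le4\pi/5$, then $F=u^{1/2}\mathcal C_\Gamma G$ satisfies $\|F\|^2+2\|\partial_sF\|^2\le\|G\|^2$.*
3. *There is $c_0<1$, depending only on $\Gamma$, such that $\operatorname{Re}\langle\mathcal C_\Gamma G,G\rangle\ge-c_0\|G\|^2$.*

*Proof.* For $|\Delta|<\pi$ we have
$$\int_{\mathbb R}e^{-i\xi s}\,\mathfrak k(s+i\Delta)\,ds=\frac{e^{-\xi\Delta}}{2\cosh\pi\xi},$$
and also $\mathfrak k(\tau+2\pi i)=-\mathfrak k(\tau)$. Take Fourier transforms in $s$ and conjugate by $\operatorname{diag}(1,-1,1)$. Then $\mathcal C_\Gamma$ becomes multiplication by $M_\gamma(\xi)/(2\cosh\pi\xi)$, where
$$M_\gamma(\xi)=\begin{pmatrix}1&-e^{\gamma_1\xi}&-e^{-\gamma_3\xi}\\-e^{-\gamma_1\xi}&1&-e^{\gamma_2\xi}\\-e^{\gamma_3\xi}&-e^{-\gamma_2\xi}&1\end{pmatrix}.$$
Fix $\xi$. We bound $\|M_\gamma\|$ on the triangle $\{\sum\gamma_j=2\pi,\ \gamma_j\le\pi\}$.

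*Convexity.* As $\gamma$ moves along a line in the plane $\sum\gamma_j=2\pi$, the matrix $M_\gamma$ moves along a family $D^\eta MD^{-\eta}$ with $D$ positive and diagonal. Imaginary $\eta$ gives unitary conjugation. By the three lines theorem, $\log\|M_\gamma\|$ is a convex function of $\gamma$.

*The vertices.* For $\gamma=(\pi,\pi,0)$, put $E=e^{\pi\xi}$. Direct multiplication gives
$$(E+E^{-1})^2\,\mathbb I-M_\gamma^TM_\gamma=\mathbf e\,\mathbf e^T,\qquad\mathbf e=(E,1,E^{-1})^T.$$
So $\|M_\gamma\|\le2\cosh\pi\xi$ at this vertex. Cyclic symmetry gives the same bound at the other two, and convexity gives it on the whole triangle.

*The center.* If all $\gamma_j=2\pi/3$, then $M_\gamma$ is circulant, hence normal. Its eigenvalues are
$$1-Z-Z^{-1}=-\frac{Z^{3/2}+Z^{-3/2}}{Z^{1/2}+Z^{-1/2}},\qquad Z^3=e^{2\pi\xi}.$$
The numerator has modulus $2\cosh\pi\xi$. The squared modulus of the denominator is at least $1+4\sinh^2(\pi\xi/3)$.

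Now put $\nu:=3(1-\gamma_{\max}/\pi)>0$. Then $\gamma$ is a convex combination of the center, with weight $\nu$, and another point of the triangle. Therefore
$$\frac{\|M_\gamma(\xi)\|^2}{4\cosh^2\pi\xi}\le\Big(1+4\sinh^2\frac{\pi\xi}3\Big)^{-\nu}. \tag{3.1}$$
The right side is less than $1$ for $\xi\ne0$, which proves (1).

In case (2) we have $\nu\ge3/5$. Put $b=(\pi\xi/3)^2$, so that $2\xi^2\le1.85\,b$. Taylor's formula gives
$$(1+1.85b)^{5/3}\le1+3.09b+1.91b^2\le1+4b+\tfrac43b^2+\tfrac8{45}b^3\le1+4\sinh^2\frac{\pi\xi}3.$$
The middle inequality holds because $0.91-0.58b+\frac8{45}b^2$ has negative discriminant. So the right side of (3.1) is at most $(1+2\xi^2)^{-1}$, and (2) follows from Plancherel's theorem.

For (3), the Hermitian part of $M_\gamma$ has diagonal entries $1$ and off-diagonal entries $-\cosh\gamma_j\xi$. It is therefore bounded below by $1-2\cosh\gamma_{\max}\xi$. We may take
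$$c_0=\sup_\xi\frac{2\cosh\gamma_{\max}\xi-1}{2\cosh\pi\xi}<1.\qquad∎$$

### 3.2. Proof of Theorem 1.2 & Corollary 1.1.

We prove a slightly stronger statement, which we need again in Section 4.

**Proposition 3.2.** *Under the hypotheses of Theorem 1.2, equation (2.2) has no nonzero solution in $L^2(\Gamma^0)$ for any $|\lambda|\le1$.*

*Proof.* Let $\Gamma$ be the star with directions $\alpha_a$. Each of its rays is within $\pi/(2n)$ of the corresponding ray of $\Gamma^0$, and no two are opposite. So its gaps are less than $\pi$.

Let $\mathcal V_a$ be the closed sector between $\alpha_a^0$ and $\alpha_a$. We have $\operatorname{Re}u^n\ge0$ on $\mathcal V_a$, and $\operatorname{Re}u^n\le0$ on $-\mathcal V_b$ because $n$ is odd. These sectors could share a ray only if two rays of $\Gamma$ were opposite. The function $e^{-\varphi_z}$ has order $n$ and is bounded on both edges of $\mathcal V_a$. By the Phragmén–Lindelöf principle it is bounded in $\mathcal V_a$.

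Lemma 2.2 would therefore turn a nonzero solution on $\Gamma^0$ into a nonzero solution $h\in L^2(\Gamma)$. But (1.3) and Proposition 3.1(1) give
$$\|h\|<\|e^{-\varphi_z}h\|\le\|h\|,$$
which is impossible. ∎

Theorem 1.2 follows from Propositions 2.1 and 3.2.

From now on all $t_j=0$. We choose $z$ so that $\varphi_z$ has no linear term, which is the genus zero ansatz. This gives
$$x=-\kappa h_0z^{k+1},\qquad\varphi_z(u)=2\kappa\sum_{j=1}^{k+1}h_jz^{k+1-j}u^{2j+1}. \tag{3.2}$$
The point $x=0$ satisfies (1.3) with $\alpha_a=\alpha_a^0$. Condition (1.3) is symmetric under complex conjugation, so it is enough to treat one half of each sector.

*Proof of Corollary 1.1.* Here $\varphi_z=2\kappa(u^5+\frac52zu^3)$ and $\arg(-x)=2\arg z$. For $0\le\arg z\le2\pi/5$, take
$$(\alpha_{-1},\alpha_0,\alpha_1)=\Big(-\frac{4\pi}5,\ 0,\ \frac{7\pi}{10}\Big).$$
Both monomials have nonnegative real part on all three rays, so Theorem 1.2 applies. ∎

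### 3.3. Spectral curve and lensing inequalities.

Write $z=|z|e^{i\beta}$ and $u=|z|^{1/2}e^{i\beta/2}v$. Then
$$\varphi_z=\Lambda e^{i\Theta}p(v),\qquad\Lambda=2\kappa|z|^{n/2},\qquad\Theta=\frac{n\beta}2,\qquad\arg(-x)=\frac{n-1}n\Theta. \tag{3.3}$$
The number $\Lambda$ plays the role of $1/\hbar$. For a ray $\arg v=\psi_a$, the first condition in (1.3) becomes
$$|\Theta+n\psi_a-2\pi\ell a|\le\pi/2. \tag{3.4}$$

Like [Ha, Lemma 3.1], the next lemma derives lensing inequalities from the position of a curve on which an imaginary part vanishes.

**Lemma 3.1.** *Let $k$ be even. Then $Q<0$ on $(-\infty,0)$, $0<\varepsilon_k<\pi/(n-1)$, and*
$$\operatorname{Im}Q\big(re^{i(\pi-\chi)}\big)\ge0\qquad\text{for }r>0,\quad0\le\chi\le2\varepsilon_k.$$

*Proof.* The coefficients of $H$ satisfy $(2j+3)h_{j+1}=(n-1-2j)h_j$. This gives two identities. The first is
$$H(Y)=\frac{h_0}2\int_0^1(1+\eta Y)^{k+1}(1-\eta)^{-1/2}\,d\eta .$$
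Since $k$ is even, it shows that $H'>0$ on $\mathbb R$, and hence $Q<0$ on $(-\infty,0)$. The second, with $Y=v^2$, is
$$p'(v)=2YH'+H-h_0=Y\big[(n-1)H-2YH'\big]. \tag{3.5}$$
At a nonzero critical point of $p$, (3.5) gives $H=h_0/n$ and $2YH'=(n-1)h_0/n$. In particular, $Y$ cannot be negative there.

Consider the function
$$R(r,\chi):=\frac{\operatorname{Im}H(re^{i(\pi-\chi)})}{r(1+r)^k\sin\chi}.$$
It extends continuously to $[0,\infty]\times[0,\pi/(k+1)]$. It is positive for $\chi=0$ and for $r=0$. It is also positive for $r=\infty$ and $\chi<\pi/(k+1)$. At $\chi=\pi/(k+1)$ it is negative for large finite $r$, because the term $h_kY^k$ then dominates the imaginary part.

So there is a smallest $\chi_*\in(0,\pi/(k+1))$ at which $R$ has a zero, and this zero has $0<r<\infty$. Since $R(\cdot,\chi_*)\ge0$, both $H$ and $YH'$ are real at the corresponding point $Y$. As $Y$ is not real, (3.5) forces $p'(v)=0$.

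For $0<\chi<\chi_*$ the value of $H$ is not real, so no critical point lies there. Thus $\chi_*=2\varepsilon_k$. ∎

### 3.4. Proof of Theorem 1.3.

Here $\ell=(n+1)/4$. Real $x$ is covered by [CV, Cl], so we may assume $\Theta>0$.

*The sector around $x<0$.* For $0<\Theta\le\varepsilon_k$, take
$$(\psi_{-1},\psi_0,\psi_1)=\Big(-\frac\pi2-\Theta,\ 0,\ \frac\pi2\Big).$$
On these rays, $\operatorname{Re}[e^{i\Theta}p(v)]$ equals, respectively,
$$r\operatorname{Im}Q\big(r^2e^{i(\pi-2\Theta)}\big),\qquad p(r)\cos\Theta,\qquad-rQ(-r^2)\sin\Theta.$$
All three are nonnegative, by Lemma 3.1 and the positivity of the $h_j$. The quantities in (3.4) are $\frac\pi2-(n-1)\Theta$, $\Theta$ and $\Theta-\frac\pi2$, so (3.4) holds. Theorem 1.2 applies.

*The sector around $x>0$.* Now write $z=-|z|e^{i\beta}$, with $u$, $\Lambda$ and $\Theta$ as before. Then $\arg x=\frac{n-1}n\Theta$ and
$$\varphi_z=-\Lambda e^{i\Theta}vQ(-v^2).$$
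Let $0<\Theta\le\min\{\frac\pi2+\varepsilon_k,\frac{3\pi}{2k}\}$. Put $\eta=\max\{0,\Theta-\frac\pi2\}$, and take
$$(\psi_{-1},\psi_0,\psi_1)=\Big(-\frac\pi2-\frac\Theta3,\ -\eta,\ \frac\pi2\Big).$$

The monomial of degree $m$ in $\varphi_z$, $3\le m\le n$, has argument $\frac\pi2-(m-3)\frac\Theta3$ on the first ray and $\Theta-\frac\pi2$ on the third. These lie in $[-\frac\pi2,\frac\pi2]$, and the case $m=n$ is (3.4).

On the middle ray, $\operatorname{Re}\varphi_z/\Lambda$ equals $-rQ(-r^2)\cos\Theta$ if $\eta=0$, and $r\operatorname{Im}Q(r^2e^{i(\pi-2\eta)})$ if $\eta>0$. Both are nonnegative by Lemma 3.1. The quantity in (3.4) is $\Theta$ in the first case and $\frac\pi2-(n-1)\eta$ in the second. No two rays are opposite, so Theorem 1.2 applies. ∎

## 4. The solution $V$.

In this section $k=2$ and $\ell=3$. By (3.3), the sector claimed for $V$ is
$$|\Theta|\le\Theta_*:=\pi-\delta/2=167.9525\ldots^\circ .$$
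Straight rays satisfying (1.3) do not reach its boundary. We treat the boundary ray by a perturbation of Proposition 3.1, and then fill in the interior with a maximum principle.

**Proposition 4.1.** *If $\Theta=\Theta_*$ and $\Lambda>0$, then (2.2) has no nonzero solution in $L^2(\Gamma^0)$ for any $|\lambda|\le1$.*

We work in the $v$-plane, where (2.2) has the same form. Put
$$s=\log|v|,\qquad q:=e^{i\Theta_*}p,\qquad w:=e^{-\Lambda q}.$$
For $v=re^{i\psi}$,
$$\operatorname{Re}q=\tfrac{35}8r^3\cos(\Theta_*+3\psi)+\tfrac72r^5\cos(\Theta_*+5\psi)+r^7\cos(\Theta_*+7\psi).$$
This gives
$$\operatorname{Re}q\ge\begin{cases}4.16r^3+2.75r^5+0.53r^7,&\psi=-170^\circ,\\2.75r^5+0.97r^7,&\psi=-26^\circ,\\m(r):=2.75r^3(r^2-1.52),&\psi=118^\circ.\end{cases} \tag{4.1}$$

The rays of $\Gamma^0$ have $\psi\approx-178.3^\circ$, $-24.0^\circ$ and $130.3^\circ$. We apply Lemma 2.2 with the sectors
$$[-179^\circ,-170^\circ],\qquad[-26^\circ,-23^\circ],\qquad[90^\circ,135^\circ].$$
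Every contour below tends to infinity in a direction satisfying (3.4) strictly, so the boundedness hypothesis of that lemma holds.

We will use the elementary inequality
$$|F(s_0)|^2\le2\|F\|_{L^2(s_0,\infty)}\|F'\|_{L^2(s_0,\infty)}\le\frac1{\sqrt{2c}}\int_{s_0}^\infty\big(2|F'|^2+c|F|^2\big)\,ds, \tag{4.2}$$
valid for $F\in H^1(\mathbb R)$ and $c>0$.

### 4.1. Proof of Proposition 4.1: $\Lambda\le1/4$.

Move the solution to the star $(-170^\circ,-26^\circ,118^\circ)$, whose gaps are at most $144^\circ$. Let $F_a$ be the restriction of $F$ to the $a$-th ray. Proposition 3.1(2) gives
$$\sum_a\int\big(2|F_a'|^2+(1-|w|^2)|F_a|^2\big)\,ds\le0 .$$
By (4.1), the first two terms are positive unless the corresponding $F_a$ vanishes. It remains to show the same for the third term.

On the third ray, concavity in $\Lambda$ gives
$$1-|w|^2\ge1-e^{-2\Lambda m}\ge4\Lambda W,\qquad W:=1-e^{-m/2}.$$
Write $W=W_+-W_-$ for its positive and negative parts, and put $\mathcal E=\int(2|F'|^2+W_+|F|^2)\,ds$. Since $4\Lambda\le1$, it suffices to prove
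$$\int W_-|F|^2\,ds\le0.85\,\mathcal E. \tag{4.3}$$

The function $W_-$ is supported in $s\le s_1:=\frac12\log1.52$. There $|m|\le1.46$, and so $W_-\le0.74|m|$. Direct integration gives
$$\int_{-\infty}^{s_1}|m|\,ds\le1.045,\qquad\int_{-\infty}^{s_1}|m|\,(s_1-s)\,ds\le0.558.$$
For $s\ge s_0:=\log1.5$ we have $W\ge0.96$, and $s_0-s_1\le0.197$. By (4.2) and the Cauchy–Schwarz inequality,
$$|F(s)|^2\le\Big(0.722+\frac{s_0-s}2\Big)\mathcal E,\qquad s\le s_0.$$
Therefore
$$\int W_-|F|^2\,ds\le0.74\big[1.045\,(0.722+0.099)+0.279\big]\mathcal E\le0.85\,\mathcal E .$$
This proves (4.3), so the solution vanishes. ∎

### 4.2. Proof of Proposition 4.1: $\Lambda\ge1/4$.

Keep the first two rays. Replace the third by the segment $[0,i\sqrt5/2]$, followed by the curve
$$\Gamma':=\big\{v:\ v^2=-\tfrac54-i\sigma,\ \sigma\ge0,\ 90^\circ\le\arg v<135^\circ\big\}.$$
Let $S$ be the union of the two rays and the segment. It is part of the star $(-170^\circ,-26^\circ,90^\circ)$, whose gaps are at most $144^\circ$. We treat $\Gamma'$ as a perturbation of $S$.

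**Step 1: the weight.** On the segment,
$$\operatorname{Re}q=r^3\big(r^4-\tfrac72r^2+\tfrac{35}8\big)\sin\Theta_*\ge0.$$
The curve $\Gamma'$ passes, at $\sigma_*=\sqrt5/4$, through the critical point
$$v_*=r_*e^{i(\pi+\delta)/2},\qquad r_*^2=\sqrt{30}/4.$$
By (3.5), $p(v_*)=-\frac{15}8v_*$, so $\operatorname{Re}q(v_*)=0$. By (1.4), along $\Gamma'$,
$$\frac{dq}{d\sigma}=\frac72\,r_*\,(\sigma^2-\sigma_*^2)\,\frac v{v_*}.$$
We have $\operatorname{Re}(v/v_*)>0$ on $\Gamma'$, so $\operatorname{Re}q\ge0$ on $\Gamma'$.

For $\sigma=\sigma_*+b$ with $b\ge0$, we have $(v/v_*)^2=1+br_*^{-2}e^{i(\pi/2-\delta)}$. Hence $\operatorname{Re}(v/v_*)\ge1$ there, and
$$|w|\le\exp\Big[-\tfrac78r_*\big(\sigma_*b^2+\tfrac13b^3\big)\Big]\le e^{-0.572b^2-0.341b^3}.$$
Also $|dv/v|=d\sigma/(2|v|^2)$. Using the Cauchy–Schwarz inequality on the part $\sigma\ge\sigma_*$,
$$L:=\int_{\Gamma'}|w|\,\Big|\frac{dv}v\Big|\le\frac{2\sigma_*}5+\frac1{2r_*^2}\Big(\int_0^\infty e^{-1.144b^2}db\int_0^\infty e^{-0.682b^3}db\Big)^{1/2}\le0.56. \tag{4.4}$$

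**Step 2: the kernel.** For $v$ on the $a$-th ray of the star and $v'\in\Gamma'$,
$$|\mathfrak k(\tau-\tau')|=\frac{|vv'|^{1/2}}{2\pi|v+v'|}\le\frac{B_a}{2\pi}e^{s/2},\qquad B_a^2:=\sup_{v'\in\Gamma'}\frac{|v'|}{d_a(v')^2},$$
where $d_a(v')$ is the distance from $v'$ to the opposite ray. Note that $|v'|\ge\sqrt5/2$.

- For the ray $90^\circ$ we have $d_a=|v'|$, so $B_a^2\le0.895$.
- For the ray $-170^\circ$ we have $d_a\ge|v'|\sin80^\circ$, so $B_a^2\le0.923$.
- For the ray $-26^\circ$, write $\arg v'=90^\circ+\chi$. Then $|v'|^2=5/(4\cos2\chi)$ and $d_a=|v'|\sin(64^\circ-\chi)$. Moreover,
$$\sin^2(64^\circ-\chi)\ge\tfrac12\big(1-\sin52^\circ+\cos52^\circ\cos2\chi\big)\ge0.3612\sqrt{\cos2\chi}.$$
So $B_a^2\le2.477$.

Thus $\sum B_a^2\le4.3$. Between two points of $\Gamma'$ we have $|\mathfrak k|\le(4\pi\cos\frac\pi8)^{-1}\le0.087$.

**Step 3: the energy on $S$.** On the $a$-th ray of the star, let $\omega_a=|w|$ at points of $S$, and $\omega_a=0$ elsewhere. Then $\omega_a\le1$. On the first two rays, (4.1) gives $\omega_a\le e^{-0.925r^5}$ for $r\ge1$. Put
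$$\mathcal E_a(F)=\int\big(2|F'|^2+(1-\omega_a^2)|F|^2\big)\,ds.$$
We claim that
$$\int\omega_ae^s\,ds\le1.12,\qquad\Big(\int\omega_ae^{s/2}|F|\,ds\Big)^2\le5.61\,\mathcal E_a(F). \tag{4.5}$$

The first bound follows from the estimates on $\omega_a$. For the second, suppose that $1-\omega_a^2\ge c$ for $r>\rho=e^{s_0}$, and let $N=\int_\rho^\infty\omega_a^2\,dr$. Integration by parts gives
$$\int_{-\infty}^{s_0}e^{s/2}|F|\,ds\le2\sqrt\rho\,\big(|F(s_0)|+\|F'\|_{L^2(-\infty,s_0)}\big).$$
The integral over $s>s_0$ is at most $\sqrt N\,\|F\|_{L^2(s_0,\infty)}$. By (4.2), the second bound in (4.5) therefore holds with the constant
$$2\rho+\Big(2\sqrt\rho\,(2c)^{-1/4}+\sqrt{N/c}\Big)^2 .$$
On the first two rays take $\rho=1$, $c=0.842$ and $N\le0.017$. On the third take $\rho=\sqrt5/2$, $c=1$ and $N=0$. In both cases the constant is less than $5.61$.

**Step 4: conclusion.** Split the integral in (2.2) into the contributions of $S$ and of $\Gamma'$, and write $F=F^1+F^2$ accordingly. Put
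$$X=\sup_{\Gamma'}|F|,\qquad\mathcal M=\int_{\Gamma'}|w||F|\,|d\tau|,\qquad\mathcal E=\sum_a\mathcal E_a(F^1_a).$$
By Lemma 2.2, $X$ is finite, and clearly $\mathcal M\le LX$. By Step 2, $|F_a^2|\le\mathcal MB_ae^{s/2}/(2\pi)$. Then (4.5) gives
$$\sum_a\frac{B_a}{2\pi}\int\omega_ae^{s/2}|F^1_a|\,ds\le I\sqrt{\mathcal E},\qquad\sum_a\frac{B_a^2}{4\pi^2}\int\omega_ae^s\,ds\le K,$$
with $I=0.782$ and $K=0.122$.

Proposition 3.1(2), applied to the density supported on $S$, yields
$$\|F^1\|^2+2\|\partial_sF^1\|^2\le\|\omega(F^1+F^2)\|^2.$$
Expanding the right side gives
$$\mathcal E\le2I\mathcal M\sqrt{\mathcal E}+K\mathcal M^2,\qquad\text{hence}\qquad\sqrt{\mathcal E}\le\big(I+\sqrt{I^2+K}\big)\mathcal M\le1.64\,\mathcal M.$$
Evaluating (2.2) on $\Gamma'$, we obtain
$$X\le I\sqrt{\mathcal E}+K\mathcal M+0.087\,\mathcal M\le1.5\,\mathcal M.$$
By (4.4), $\mathcal M\le0.84\,\mathcal M$. Thus $\mathcal M=0$, then $\mathcal E=0$, and the solution vanishes. ∎

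### 4.3. Proof of Theorem 1.1.

The statement about $U$ is the case $k=2$ of Theorem 1.3. For $V$, consider on the fixed space $L^2(\Gamma^0)$ the operator
$$T(z)h:=-\mathcal C_{\Gamma^0}\big(e^{-\varphi_z}h\big),$$
with $\varphi_z$ as in (3.2). By Proposition 2.1, it suffices to show that $1$ is not an eigenvalue of $T(z)$ in the sector
$$|\arg z|\le\beta_*:=\frac{2\pi-\delta}7 .$$

We first record three properties of $T$.

(i) $T$ is entire in operator norm, and $\log\|T(z)\|\le C(1+|z|^{7/2})$.

(ii) $\|T(0)\|\le1$, and $T(z)-T(0)$ is Hilbert–Schmidt because $e^{-\varphi_z}-e^{-\varphi_0}=O(u^3)$ at the origin. So the spectrum of $T(z)$ outside the closed unit disc consists of eigenvalues.

(iii) $\mathbb I-T(0)$ is invertible. Indeed, $\omega:=e^{-\varphi_0}$ takes values in $(0,1]$ on $\Gamma^0$. By Proposition 3.1(3), $\mathbb I+\omega^{1/2}\mathcal C_{\Gamma^0}\omega^{1/2}$ has strictly positive real part. It is thus invertible, and hence so is $\mathbb I+\mathcal C_{\Gamma^0}\omega$. By the analytic Fredholm theorem, the set
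$$\mathcal Z:=\{z:1\in\operatorname{spec}T(z)\}$$
is discrete.

On the ray $\arg z=0$, the directions $\alpha_a=5\pi a/6$ satisfy (1.3). By Propositions 3.2 and 4.1, and by conjugation symmetry, $T(z)$ has no eigenvalue of modulus at least $1$ on any of the rays $\arg z=0,\pm\beta_*$. This settles the boundary of the sector. By (ii), it also gives $\varrho(T(z))\le1$ on these three rays.

By Vesentini's theorem [Ve], the logarithm of the spectral radius of an analytic operator-valued function is subharmonic. Each of the two sectors between our three rays has opening $\beta_*<2\pi/7$. So (i) and the Phragmén–Lindelöf principle give
$$\varrho(T(z))\le1,\qquad|\arg z|\le\beta_* .$$

Finally, suppose that an interior point of the sector belongs to $\mathcal Z$. The subharmonic function $\varrho(\mathbb I+T(z))$ is at most $2$ in the sector and equals $2$ at that point. It is therefore identically $2$ in the open sector. Since $\varrho(T(z))\le1$, this forces $1\in\operatorname{spec}T(z)$ throughout the open sector, which contradicts (iii). ∎

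## 5. Concluding Remarks.

We have shown that lensing inequalities along three straight rays exclude poles for parameters of every size, and have used this to establish the pole-free sectors of $P_I^2$ at $t=0$. Several questions remain open.

1. Theorem 1.2 allows arbitrary complex $t_j$, but we have worked out the resulting regions only for $t_j=0$.
2. For $k\ge4$, the bound $3\pi/(2k)$ in Theorem 1.3 comes from using straight rays, and we do not expect it to be optimal. Full sectors for all tritronquée solutions with $k\ge3$ would require a version of Section 4 that is uniform in $k$.
3. Proposition 3.1 is specific to two-sheeted curves. An analogue for three sheets could give non-asymptotic versions of the existence results of [Ha] for complex parameters.
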